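# LINE DEPTH IN THREE DIMENSIONS: FROM SHALLOW HALF-PLANES TO A SHARP CENTERPOINT THEOREM

Claude

*Autonomous unpublished manuscript*

The line depth of a point $\mathbf q$ with respect to $n$ points of $\mathbb R^3$ is the smallest number of segments spanned by those points that are met by a half-plane with $\mathbf q$ on its boundary. A point of line depth at least $n^2/16$ is shown to exist for every configuration of $n\ge 2$ points. This proves the line depth conjecture, the case $d=3$, $k=1$ of the $k$-centerpoint conjecture of Mustafa, Ray and Shabbir. The best previous bound was $2n^2/49$, and the constant $1/16$ is optimal. The topological form of the conjecture is also established: a line through the same point cannot be moved away from the data without meeting $n^2/16$ segments. The proof thickens each shallow half-plane into a wedge, and combines a weighted count of cuts with Brouwer's fixed point theorem. A version for arbitrary probability distributions follows.

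**1. Introduction: Line depth and the $k$-centerpoint conjecture.** In this paper, we determine how deep the deepest point of a three-dimensional data set must be, when depth is measured by counting segments that meet half-planes. The answer, $(n/4)^2$, is the square of the classical bound for halfspace depth.

Existence theorems for deep points have a long history. By Rado's centerpoint theorem [12], any $n$ points of $\mathbb R^d$ admit a point whose halfspace depth, in the sense of Tukey [13], is at least $n/(d+1)$. By the first selection lemma of Boros and Füredi [4] and Bárány [1], they also admit a point lying in a positive proportion of the simplices they span, that is, a point of large simplicial depth in the sense of Liu [10]; see [5, 8] and [9] for bounds on that proportion. Between the two stands a planar theorem of Fox, Gromov, Lafforgue, Naor and Pach ([7], Proposition 2.1): there is a point from which every ray meets at least $n^2/9$ of the segments spanned by the data.

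Mustafa, Ray and Shabbir [11] proposed a common form for these statements. Their *$k$-centerpoint conjecture* asks, for any $n$ points of $\mathbb R^d$ and $0\le k\le d$, for a point $\mathbf q$ such that every $(d-k)$-dimensional half-flat through $\mathbf q$ meets at least $(n/(d+1))^{k+1}$ of the $k$-simplices spanned by the data. In a stronger, topological, form, the half-flat is replaced with the trace of a $(d-k-1)$-flat moving from $\mathbf q$ to infinity. The two forms appear as Conjectures 7.20 and 7.21 in the survey [6]. The cases $k=0$, $k=d-1$ and $k=d$ concern halfspaces, rays and points, respectively. The first case of a different type is $d=3$, $k=1$, where the relevant quantity is called *line depth*. Any centerpoint has line depth at least about $n^2/32$. Basit, Mustafa, Ray and Raza [2] obtained a point of line depth $2n^2/49$ in the course of their work on the first selection lemma in $\mathbb R^3$. As far as we know, that bound has not been improved. We prove the conjectured bound $n^2/16$, in both forms, with no general position assumption and no error term.

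The work closest to ours in method is the planar proof in [7]. Two rays from the same point that meet few segments cut the plane into two sectors, one of which holds most of the data. This singles out a set of directions at each point, and a fixed point argument concludes. The same reasoning applies to three half-planes in $\mathbb R^3$, provided that their traces on the sphere of directions intersect pairwise. Two half great circles, however, may be disjoint. Their complement is then an annulus, and a loop of directions avoiding both may fail to be contractible among such directions. This happens precisely in the extremal configuration, four clusters at the vertices of a tetrahedron, for the half-planes crossing two opposite edges.

Our main step removes this obstacle. A half-plane meeting fewer than $(n/4)^2$ segments can be thickened into a wedge that contains $w<n/4$ data points and meets fewer than $(n/4-w)^2$ segments spanned by the others. This can be done so that any two such wedges overlap. A counting inequality then shows that exchanging segments for points at this rate costs nothing in the final constant. The local choices are assembled over a fine triangulation, following the general pattern of Gromov [8] and Karasev [9].

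Section 2 fixes the notation, and Section 3 states the main results. Section 4 presents the thickening (Section 4.1), the counting inequalities (Section 4.2) and the way they fit together (Section 4.3). Section 5 indicates what remains open. All proofs are given in the Appendix.

**2. Definitions and notation.** Let $\mathbf x_1,\ldots,\mathbf x_n$ be points of $\mathbb R^3$, not necessarily distinct, with $n\ge2$. Throughout,
$$[n]:=\{1,\ldots,n\}\qquad\text{and}\qquad r:=n/4 .$$
A *pair* is a two-element subset $\{i,j\}$ of $[n]$. We say that it *meets* a set if the closed segment $[\mathbf x_i,\mathbf x_j]$ does. A *half-plane at* $\mathbf q$ is a closed half-plane whose boundary line contains $\mathbf q$. We write $N(F)$ for the number of pairs meeting $F$.

DEFINITION 2.1. The *line depth* of $\mathbf q\in\mathbb R^3$ with respect to $\mathbf x_1,\ldots,\mathbf x_n$ is
$$LD^{(n)}(\mathbf q):=\min\{N(F): F\text{ is a half-plane at }\mathbf q\}.$$
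A half-plane $F$ is *shallow* if $N(F)<r^2$.

Every closed half-plane containing $\mathbf q$ contains a half-plane at $\mathbf q$, so the minimum may equally be taken over that larger family. Line depth is affine-invariant. Its population counterpart is the following.

DEFINITION 2.2. Let $\mathbf X$ and $\mathbf Y$ be independent with common distribution $\mathrm P$ on $\mathbb R^3$. The line depth of $\mathbf q$ with respect to $\mathrm P$ is
$$LD(\mathbf q,\mathrm P):=\inf\{\Pr([\mathbf X,\mathbf Y]\cap F\ne\varnothing): F\text{ is a half-plane at }\mathbf q\}.$$

For the empirical distribution $\mathrm P_n$ of the data, these definitions give
$$LD(\mathbf q,\mathrm P_n)\ge 2LD^{(n)}(\mathbf q)/n^2. \tag{2.1}$$

**3. A centerpoint theorem for line depth.** We first state the result for half-planes, then its extension to moving lines, and finally its population version together with the optimality of the constant.

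3.1. *Half-planes.* The line depth conjecture is the following statement.

THEOREM 3.1. *For any $n\ge2$ points of $\mathbb R^3$, there exists $\mathbf q\in\mathbb R^3$ such that $LD^{(n)}(\mathbf q)\ge n^2/16$.*

3.2. *Moving lines.* A half-plane is swept out by a line moving under translation. In the topological form of the conjecture, the line may also rotate and change course. Call an *escape from* $\mathbf q$ a family of lines $\ell_s=\mathbf p_s+\mathbb R\mathbf u_s$, $s\in[0,1]$, such that the point $\mathbf p_s$ and the unit vector $\mathbf u_s$ are continuous in $s$, the line $\ell_0$ contains $\mathbf q$, and the line $\ell_1$ misses the convex hull of the data.

THEOREM 3.2. *Let $LD^{(n)}(\mathbf q)\ge n^2/16$. Then, for every escape $(\ell_s)$ from $\mathbf q$, at least $n^2/16$ pairs meet $\bigcup_s\ell_s$.*

The point provided by Theorem 3.1 thus satisfies both forms of the conjecture.

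3.3. *Population version and optimality.* No moment or continuity assumption is needed in the population case.

THEOREM 3.3. (i) *For every Borel probability distribution $\mathrm P$ on $\mathbb R^3$, there exists $\mathbf q$ such that $LD(\mathbf q,\mathrm P)\ge1/8$.*

(ii) *For every $\delta>0$, there is an absolutely continuous $\mathrm P$ with $\sup_{\mathbf q}LD(\mathbf q,\mathrm P)\le 1/8+\delta$. For all large $n$, there are also $n$ points in general position with $\max_{\mathbf q}LD^{(n)}(\mathbf q)\le(1/16+\delta)n^2$.*

The example in (ii) is the expected one, four small clusters of equal mass. We verify it for completeness.

**4. Shallow half-planes as barriers.** This section contains the three propositions on which Theorem 3.1 rests.

4.1. *Thickening.* We replace half-planes with objects that are charged both for the points they contain and for the segments they meet.

DEFINITION 4.1. Let $L\ne\mathbb R^3$ be a closed convex cone with apex $\mathbf 0$ and nonempty interior, let $W\subseteq[n]$, and let $G$ be a set of pairs. The triple $(L,W,G)$ is a *barrier at* $\mathbf q$ if:

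(B1) $|W|+\sqrt{|G|}<r$;

(B2) $\mathbf x_i\notin\mathbf q+L$ for all $i\notin W$;

(B3) every pair that is disjoint from $W$ and meets $\mathbf q+L$ belongs to $G$;

(B4) every closed halfspace that contains $\mathbf q+L$ and has $\mathbf q$ on its boundary contains $\mathbf x_i$ for fewer than $n/2$ indices $i$.

The cone $L$ is allowed to contain a line. Condition (B4) forces the cones of two barriers at the same point to overlap, since the two closed sides of a separating plane cannot both hold less than half of the data.

PROPOSITION 4.1. (i) *If there is a shallow half-plane at $\mathbf q$, then there is a barrier at $\mathbf q$.*

(ii) *The set of points at which a given triple is a barrier is open.*

(iii) *If $L_1$ and $L_2$ are the cones of two barriers, possibly equal, at the same point, then $\mathbb R^3\setminus(L_1\cup L_2)$ is contractible.*

4.2. *Majority classes.* Three barriers may separate the data. The next two results, which are purely combinatorial, show that one piece is then distinguished, and that the distinguished pieces are compatible.

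Given $(W_j,G_j)$, $j=1,2,3$, call a partition of $[n]\setminus(W_1\cup W_2\cup W_3)$ *admissible* if every pair whose members lie in different classes belongs to $G_1\cup G_2\cup G_3$.

PROPOSITION 4.2. *Let $(W_j,G_j)$, $j=1,2,3$, satisfy* (B1), *and put $V:=[n]\setminus(W_1\cup W_2\cup W_3)$. Then every admissible partition has a class $B$ with $|B|>|V|/2$. This class satisfies*
$$|V\setminus B|<\max_j\,(r-|W_j|).$$

We call $B$ the *majority class*. When the $W_j$'s are empty, this is the counting argument of [7], with three sets of segments instead of two. In that case, each majority class omits fewer than $n/4$ indices, so any four of them intersect. That union bound is no longer sufficient for general $W_j$'s, but its conclusion survives in the form we need.

PROPOSITION 4.3. *Let $(W_j,G_j)$, $j=1,\ldots,4$, satisfy* (B1). *For each $i$, let $B_i$ be the majority class of a partition that is admissible for the three $(W_j,G_j)$ with $j\ne i$. Then $B_1\cap B_2\cap B_3\cap B_4\ne\varnothing$.*

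4.3. *From barriers to a vector field.* If Theorem 3.1 failed, there would be a barrier at every point. Attach barriers to the vertices of a fine triangulation of a large cube, and consider the directions avoiding the cones attached to a given simplex. For vertices and edges, these directions form a contractible set, by Proposition 4.1. For triangles, Proposition 4.2 selects a connected set of them. For tetrahedra, Proposition 4.3 shows that the four selections have a common element. These are the conditions needed to build a nowhere vanishing continuous vector field on the cube. The barriers on the boundary can be chosen so that such a field contradicts Brouwer's theorem.

**5. Final comments.** This work settles the case $d=3$, $k=1$ of both forms of the $k$-centerpoint conjecture. It makes no claim about the other cases.

The thickening in Proposition 4.1(i) is a planar construction, and applies to half-hyperplanes in any dimension. What is special to $\mathbb R^3$ is that pairwise overlap of the wedges is enough. For $k=1$ in $\mathbb R^d$, the same scheme would require any $d-1$ wedges to have a common interior direction, which the construction does not provide. A rule for treating the families that fail to overlap would be needed.

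Our proof is also nonconstructive. Finding a point of line depth $n^2/16$ efficiently is a natural next question.

## APPENDIX

PROOF OF PROPOSITION 4.1. (i) Let $F$ be a shallow half-plane at $\mathbf q$. Let $\Pi$ be the orthogonal projection onto the plane through $\mathbf 0$ perpendicular to the boundary line of $F$, and put $\mathbf z_i:=\Pi(\mathbf x_i-\mathbf q)$. Then $F=\mathbf q+\Pi^{-1}(R)$ for a closed ray $R$ issued from $\mathbf 0$. Call $\{i,j\}$ *crossing* if $[\mathbf z_i,\mathbf z_j]$ meets $R$. There are fewer than $r^2$ crossing pairs. A sufficiently small rotation of $R$ creates no new crossing pair, so we may assume that no nonzero $\mathbf z_i$ lies on the line spanned by $R$. Each nonzero $\mathbf z_i$ then has a polar angle $\varphi_i\in(-\pi,\pi)\setminus\{0\}$, measured from $R$.

Let $Z:=\{i:\mathbf z_i=\mathbf 0\}$ and $h:=|Z|$. All pairs with a member in $Z$ are crossing. There are at least $h(n-1)/2\ge hr$ of them, so that $h<r$. Their number is therefore at least $h(n-h)\ge3hr$. Putting $\rho:=r-h>0$ and noting that $r^2-3hr\le\rho^2$, we obtain that
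$$\text{fewer than }\rho^2\text{ crossing pairs are disjoint from }Z. \tag{A.1}$$

For $t\in[0,\pi]$, let
$$A(t):=\{i\notin Z:0<\varphi_i\le t\},\qquad B(t):=\{i\notin Z:t-\pi\le\varphi_i<0\},$$
with cardinalities $a(t)$ and $b(t)$. Both functions are upper semicontinuous, $a$ is nondecreasing, $b$ is nonincreasing, and $a(0)=b(\pi)=0$. Every pair in $A(t)\times B(t)$ is crossing, so that $a(t)b(t)<\rho^2$. The set of all $t$ with $a(t)+b(t)\ge2\rho$ is the union of the two closed sets
$$T_1:=\{t:a(t)+b(t)\ge2\rho,\ b(t)\ge\rho\},\qquad T_2:=\{t:a(t)+b(t)\ge2\rho,\ a(t)\ge\rho\}.$$
We have $a<\rho$ on $T_1$ and $b<\rho$ on $T_2$.

Let $t_1:=\max T_1$, with $t_1:=0$ if $T_1$ is empty, and let $t_2:=\min T_2$, with $t_2:=\pi$ if $T_2$ is empty. Then $t_1<t_2$. Indeed, $\pi\notin T_1$ and $0\notin T_2$, while $a(t_1)<\rho\le a(t_2)$ if both sets are nonempty. Put
$$\alpha:=a(t_1)<\rho,\qquad\beta:=b(t_2)<\rho,\qquad W:=Z\cup A(t_1)\cup B(t_2),$$
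and let $G$ be the set of crossing pairs disjoint from $W$.

The set $A(t_1)\times B(t_1)$ has at least $\alpha(2\rho-\alpha)$ elements; this also holds if $T_1$ is empty, since then $\alpha=0$. Similarly, $A(t_2)\times B(t_2)$ has at least $\beta(2\rho-\beta)$ elements. The intersection of these two sets is $A(t_1)\times B(t_2)$. Their union thus contains at least
$$\alpha(2\rho-\alpha)+\beta(2\rho-\beta)-\alpha\beta=\rho^2-(\rho-\alpha-\beta)^2+\alpha\beta$$
crossing pairs, all disjoint from $Z$ and none in $G$. By (A.1),
$$|G|+\alpha\beta<(\rho-\alpha-\beta)^2. \tag{A.2}$$
If $\alpha+\beta\ge\rho$, then $0\le\alpha+\beta-\rho\le\min(\alpha,\beta)$, which contradicts (A.2). Hence $\alpha+\beta<\rho$, and (A.2) yields $\sqrt{|G|}<\rho-\alpha-\beta=r-|W|$. This is (B1).

Let $C$ be the closed planar cone with polar angles in $[t_2-\pi-\varepsilon,\,t_1+\varepsilon]$. Choose $\varepsilon>0$ so small that the opening of $C$ is less than $\pi$ and $\mathbf z_i\notin C$ for all $i\notin W$. The cone $L:=\Pi^{-1}(C)$ then satisfies (B2). A segment that meets $C$ and has both endpoints outside $C$ either contains $\mathbf 0$, or enters $C$ through one side and leaves it through the other. In both cases it meets $R$, which gives (B3).

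Finally, a halfspace as in (B4) is of the form $\mathbf q+\Pi^{-1}(H)$, where $H$ is the half-plane with polar angles in $[t-\pi,t]$ for some $t\in(t_1,t_2)$. Since $t\notin T_1\cup T_2$, it contains $h+a(t)+b(t)<h+2\rho\le n/2$ data points.

(ii) Conditions (B2) and (B3) state that finitely many compact sets miss the closed set $\mathbf q+L$, and so are open in $\mathbf q$. As for (B4), the unit vectors $\mathbf u$ such that $\mathbf u'\mathbf z\ge0$ for all $\mathbf z\in L$ form a compact set, and $(\mathbf u,\mathbf q)\mapsto|\{i:\mathbf u'(\mathbf x_i-\mathbf q)\ge0\}|$ is upper semicontinuous. Hence (B4) is open too.

(iii) If the interiors of $L_1$ and $L_2$ were disjoint, the two cones would lie in opposite closed halfspaces bounded by a plane through $\mathbf 0$. After translation by $\mathbf q$, one of these halfspaces would contain at least $n/2$ data points, contrary to (B4). So there exists $\mathbf z\in\operatorname{int}L_1\cap\operatorname{int}L_2$. Since $L_j\ne\mathbb R^3$, we have $-\mathbf z\notin L_j$. Moreover, if $(1-s)\mathbf y-s\mathbf z\in L_j$ for some $s\in[0,1)$, then adding $s\mathbf z$ shows that $\mathbf y\in L_j$. Thus $\mathbb R^3\setminus(L_1\cup L_2)$ is star-shaped with respect to $-\mathbf z$. $\square$

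In the next two proofs, the *mass* of a set of indices is its cardinality divided by $r$, and the mass of a set of pairs is its cardinality divided by $r^2$. In particular, $[n]$ has mass $4$. We write $1-c_j$ for the mass of $W_j$ and $e_j$ for that of $G_j$, so that (B1) reads
$$0<c_j\le1,\qquad e_j<c_j^2. \tag{A.3}$$

PROOF OF PROPOSITION 4.2. Let $c:=c_1+c_2+c_3$ and $M:=\max_jc_j$. The mass $\nu$ of $V$ satisfies $\nu\ge1+c$. By (A.3), the pairs with members in different classes have mass less than
$$c_1^2+c_2^2+c_3^2\le Mc\le M(\nu-1)\le M(\nu-M)\le\nu^2/4 .$$
If every class had mass at most $\nu/2$, these pairs would have mass at least $(\nu^2-\nu^2/2)/2=\nu^2/4$. So some class $B$ has mass larger than $\nu/2$. The mass $s<\nu/2$ of $V\setminus B$ then satisfies $s(\nu-s)<M(\nu-M)$. As $t\mapsto t(\nu-t)$ is increasing on $[0,\nu/2]$, this excludes $s\ge M$. $\square$

PROOF OF PROPOSITION 4.3. Let $V:=[n]\setminus\bigcup_{j=1}^4W_j$ have mass $m$, and let $V\setminus B_i$ have mass $a_i$. It suffices to prove that $\sum_ia_i<m$.

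Let $U_i:=W_i\setminus\bigcup_{j\ne i}W_j$ have mass $u_i$, and let $o_i:=1-c_i-u_i$ be the mass of $W_i\setminus U_i$. Put
$$y_i:=c_i+o_i/2\in(0,1],\qquad y:=y_1+y_2+y_3+y_4 .$$
An index that lies in some $W_i\setminus U_i$ lies in at least two such sets. Therefore,
$$m\ge4-\sum_i(u_i+o_i/2)=y. \tag{A.4}$$
Relabel so that $y_1\ge y_2\ge y_3\ge y_4$. Proposition 4.2 gives $a_i<\max_{j\ne i}c_j$, so that $a_1<y_2$, and $a_i<y_1$ for $i\ge2$. In particular, all $a_i$'s are less than one. Define the weights
$$\kappa_1:=\frac{y_1}{y-y_2},\qquad\kappa_i:=\frac{y_i}{y-y_1},\quad i=2,3,4 .$$
By (A.4) and the bounds on the $a_i$'s,
$$\kappa_i(m-a_i)\ge y_i\qquad\text{for all }i. \tag{A.5}$$
We also have
$$\sum_{i\ne j}\kappa_i\le2-y_j\qquad\text{for all }j. \tag{A.6}$$
Indeed, for $j=1$, the sum equals one. For $j\ge2$, it equals $1+\kappa_1-\kappa_j$, and
$$\kappa_1-\kappa_j\le\frac{y_1-y_j}{y-y_2}\le\frac{y_1-y_j}{y_1}\le1-y_j .$$

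The $i$th partition is a partition of $V\cup U_i$. Let $E_i$ be the set of pairs with one member in $B_i$ and the other in $(V\cup U_i)\setminus B_i$. The latter set has mass between $a_i$ and $(m+u_i)/2$, so $E_i$ has mass at least $a_i(m+u_i-a_i)$. The pairs of $E_i$ contained in $V$ have mass exactly $a_i(m-a_i)$; give them weight $\kappa_i$. The other pairs of $E_i$ have a member in $U_i$, and have mass at least $a_iu_i$; give them weight one. Let $S$ be the sum of the weighted masses of $E_1,\ldots,E_4$. By (A.5) and $y_i+u_i=1-o_i/2$,
$$S\ge\sum_ia_i\bigl(\kappa_i(m-a_i)+u_i\bigr)\ge\sum_ia_i(1-o_i/2)\ge\sum_ia_i-\sum_io_i/2. \tag{A.7}$$

By admissibility, each pair of $E_i$ belongs to some $G_j$ with $j\ne i$. Charge its weight to one such $G_j$. A pair of $G_j$ contained in $V$ receives a total charge of at most $2-y_j$, by (A.6). A pair not contained in $V$ belongs to at most one $E_i$, since the $U_i$'s are disjoint, and so receives at most $1\le2-y_j$. Using (A.3) and $c_j\le y_j$, we obtain
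$$S\le\sum_j(2-y_j)e_j<\sum_j(2-y_j)y_jc_j\le\sum_jc_j. \tag{A.8}$$
Together, (A.7), (A.8) and (A.4) give $\sum_ia_i<\sum_i(c_i+o_i/2)=y\le m$. $\square$

PROOF OF THEOREM 3.1. By affine invariance, we may assume that $\|\mathbf x_i\|\le1$ for all $i$. Suppose that there is a shallow half-plane at every point of the cube $Q:=[-3,3]^3$. By Proposition 4.1(i) and (ii), $Q$ is covered by open sets on each of which a fixed triple is a barrier. Triangulate $Q$ so finely that all simplices have diameter at most one and the closed star of every vertex lies in one of these open sets.

To each vertex $\mathbf v\notin\partial Q$, attach a triple $(L_{\mathbf v},W_{\mathbf v},G_{\mathbf v})$ that is a barrier at all points of its closed star. To each vertex $\mathbf v\in\partial Q$, attach
$$L_{\mathbf v}:=\{\mathbf z:\mathbf v'\mathbf z\ge0\},\qquad W_{\mathbf v}:=\varnothing,\qquad G_{\mathbf v}:=\varnothing .$$
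This triple is also a barrier on the closed star of $\mathbf v$, because $\|\mathbf q-\mathbf v\|\le1$ implies $\mathbf v'(\mathbf x_i-\mathbf q)\le\|\mathbf v\|(2-\|\mathbf v\|)<0$ for all $i$.

For a closed simplex $\sigma$ of the triangulation, let $O_\sigma$ be the complement of the union of the cones attached to its vertices. This is an open subset of $\mathbb R^3\setminus\{\mathbf 0\}$. We define a subset $K_\sigma\subseteq O_\sigma$ according to the dimension of $\sigma$.

(a) If $\sigma$ is a vertex or an edge, let $K_\sigma:=O_\sigma$. This set is contractible by Proposition 4.1(iii).

(b) Let $\sigma$ be a triangle, and let $i$ belong to none of its three sets $W_{\mathbf v}$. By (B2), the connected set $\{\mathbf x_i-\mathbf q:\mathbf q\in\sigma\}$ lies in a single component of $O_\sigma$. Partition these indices according to that component. If $i$ and $j$ are in different classes and $\mathbf q\in\sigma$, then $[\mathbf x_i-\mathbf q,\mathbf x_j-\mathbf q]$ meets one of the three cones. By (B3), the partition is therefore admissible. Let $K_\sigma$ be the component associated with the majority class of Proposition 4.2. Being open and connected, it is path-connected.

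(c) If $\sigma$ is a tetrahedron, let $K_\sigma$ be the intersection of the sets defined in (b) for its four faces. By Proposition 4.3, some index $i$ belongs to all four majority classes. The connected set $\{\mathbf x_i-\mathbf q:\mathbf q\in\sigma\}$ lies in $O_\sigma$ by (B2), and it meets each of the four components. It is thus contained in all of them, and $K_\sigma\ne\varnothing$.

By construction, $K_{\sigma'}\subseteq K_\sigma$ whenever $\sigma$ is a face of $\sigma'$.

We now use the standard carrier construction (see, e.g., [3]). The $p$-simplices of the barycentric subdivision correspond to the chains $\sigma_0\subsetneq\cdots\subsetneq\sigma_p$. By induction on $p$, we define a continuous map $\mathbf g$ on $Q$ that sends the simplex of each chain into $K_{\sigma_0}$. For $p=0$, choose any point of $K_{\sigma_0}$. For $p\ge1$, the boundary of the simplex is already mapped into $K_{\sigma_0}$, by the inclusions above. If $\sigma_0$ is a triangle, then $p=1$, and $\mathbf g$ extends by (b). Otherwise $\sigma_0$ is a vertex or an edge, and $\mathbf g$ extends by (a).

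The resulting map never vanishes. Moreover, every $\mathbf q\in\partial Q$ lies in the simplex of a chain that starts at a vertex $\mathbf v\in\partial Q$. For that vertex,
$$\|\mathbf q-\mathbf v\|\le1\qquad\text{and}\qquad\mathbf v'\mathbf g(\mathbf q)<0. \tag{A.9}$$

By Brouwer's theorem, the map sending $\mathbf q\in Q$ to the point of $Q$ nearest to $\mathbf q+\mathbf g(\mathbf q)$ has a fixed point $\mathbf q$. For each coordinate $l$ with $g_l(\mathbf q)\ne0$, we must have $q_l=3\operatorname{sign}g_l(\mathbf q)$. There is at least one such coordinate, so $\mathbf q\in\partial Q$. For the vertex $\mathbf v$ in (A.9), each of the corresponding coordinates $v_l$ is nonzero and has the sign of $q_l$. Hence $\mathbf v'\mathbf g(\mathbf q)>0$, which contradicts (A.9). $\square$

The proof of Theorem 3.2 requires a lemma on angles. Two real numbers are called *near* if they differ by less than $\pi$, and *far* otherwise.

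LEMMA A.1. *Let $\theta_1,\ldots,\theta_m$ be real numbers, fewer than $m^2/16$ pairs of which are far. Then one can add an integer multiple of $2\pi$ to each of them, without increasing the number of far pairs, so that $\max_i\theta_i-\min_i\theta_i<2\pi$.*

PROOF. Choose the multiples so as to minimize the number of far pairs. Values are counted with multiplicity below. Let $\alpha\le\beta$ be the $\lceil m/4\rceil$th smallest and the $\lceil m/4\rceil$th largest value. Then $\beta-\alpha<\pi$, as otherwise there would be at least $m^2/16$ far pairs. Fewer than $m/4$ values lie on each side of $[\alpha,\beta]$, and more than $m/2$ lie in it.

Call $\theta_i$ an *outlier* if it lies outside $I:=[\alpha-\pi,\beta+\pi]$, an interval of length less than $3\pi$. An outlier is near fewer than $m/4$ values. We claim that every outlier satisfies $\theta_i\equiv\gamma_i+\pi\pmod{2\pi}$ for some $\gamma_i\in[\alpha,\beta]$. If not, each value in $[\alpha,\beta]$ is near an element of $(\theta_i+2\pi\mathbb Z)\cap I$. That set has at most two elements, so one of them is near more than $m/4$ of these values. Moving $\theta_i$ there would contradict minimality.

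An outlier is thus at distance at least $3\pi$ from its $\gamma_i$, hence at distance more than $\pi$ from $I$. It can only be near other outliers. Replace all outliers simultaneously with the numbers $\gamma_i+\pi$, which are pairwise near. No far pair is created, so the choice is still minimal, and all values now lie in $I$.

Let $\theta_+$ and $\theta_-$ be the largest and the smallest value, and suppose that $\theta_+-\theta_-\ge2\pi$. Let $n_+$ count the values in $(\theta_+-\pi,\theta_+]$, and $n_-$ those in $[\theta_-,\theta_-+\pi)$. The value $\theta_+$ is near exactly $n_+-1$ others. Since $2\pi\le\theta_+-\theta_-<3\pi$, the number $\theta_+-2\pi$ is near all values counted by $n_-$. Minimality gives $n_+-1\ge n_-$. By symmetry, $n_--1\ge n_+$, a contradiction. $\square$

PROOF OF THEOREM 3.2. Let $E$ be the set of pairs meeting $\bigcup_s\ell_s$, and suppose that $|E|<n^2/16$. Let $J:=\{i:\mathbf x_i\notin\bigcup_s\ell_s\}$ and $m:=|J|$. All pairs not contained in $J$ belong to $E$. There are at least $(n-m)(n-1)/2\ge(n^2-m^2)/16$ of them, so fewer than $m^2/16$ pairs of $E$ are contained in $J$.

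Choose an orthonormal basis of $\mathbf u_s^\perp$ depending continuously on $s$. For $i\in J$, the projection of $\mathbf x_i-\mathbf p_s$ onto $\mathbf u_s^\perp$ never vanishes, so it has a continuous polar angle $\theta_i(s)\in\mathbb R$. Since $\ell_1$ misses the convex hull of the data, we may choose these angles to be pairwise near at $s=1$. If $|\theta_i(s)-\theta_j(s)|=\pi$ for some $s$, then $\{i,j\}$ meets $\ell_s$. By continuity, every pair that is far at $s=0$ belongs to $E$.

Apply Lemma A.1 to the numbers $\theta_i(0)$, $i\in J$, and call the resulting values $\theta_i$. Pick $t$ with $\max_i\theta_i<t<\min_i\theta_i+2\pi$, and let $F$ be the half-plane bounded by $\ell_0$ with polar angle $t$. If $\theta_i$ and $\theta_j$ are near, then $[\mathbf x_i,\mathbf x_j]$ misses $\ell_0$ and its points have polar angles between $\theta_i$ and $\theta_j$, so it misses $F$. A pair meeting $F$ is therefore either far or not contained in $J$. Hence $N(F)\le|E|<n^2/16$, contrary to the assumption on $\mathbf q$. $\square$

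PROOF OF THEOREM 3.3. We first note that, if $\mathrm P_n\to\mathrm P$ weakly and $\mathbf q_n\to\mathbf q$, then
$$\limsup_{n\to\infty}LD(\mathbf q_n,\mathrm P_n)\le LD(\mathbf q,\mathrm P). \tag{A.10}$$
Indeed, the translate of $\mathrm P_n$ by $\mathbf q-\mathbf q_n$ converges weakly to $\mathrm P$. For each half-plane $F$ at $\mathbf q$, the set $\{(\mathbf x,\mathbf y):[\mathbf x,\mathbf y]\cap F\ne\varnothing\}$ is closed. The portmanteau theorem, applied to the product measures, gives (A.10).

(i) Take empirical distributions $\mathrm P_n$ converging weakly to $\mathrm P$. By Theorem 3.1 and (2.1), there are points $\mathbf q_n$ with $LD(\mathbf q_n,\mathrm P_n)\ge1/8$. A closed halfspace containing $\mathbf q_n$ contains a half-plane at $\mathbf q_n$, and hence an endpoint of every segment meeting that half-plane. Its $\mathrm P_n$-probability is thus at least $1/16$. By tightness, $(\mathbf q_n)$ is bounded, and (A.10) applies along a convergent subsequence.

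(ii) Let $\mathbf v_1,\ldots,\mathbf v_4$ be the vertices of a tetrahedron $\Delta$, with barycentric coordinate functions $\lambda_1,\ldots,\lambda_4$. For small $\varepsilon>0$, let $\mathrm P_\varepsilon$ be uniform on the union of the balls $D_1,\ldots,D_4$ of radius $\varepsilon$ centered at these vertices. We show that
$$\limsup_{\varepsilon\to0}\,\sup_{\mathbf q}LD(\mathbf q,\mathrm P_\varepsilon)\le1/8. \tag{A.11}$$
Line depth vanishes outside the convex hull of the support. It is therefore enough to bound $LD(\mathbf q_\varepsilon,\mathrm P_\varepsilon)$ along sequences with $\varepsilon\to0$ and $\mathbf q_\varepsilon\to\mathbf q_0\in\Delta$.

Suppose first that $\mathbf q_0$ is not a vertex, say $\lambda_1(\mathbf q_0)>0$ and $\lambda_2(\mathbf q_0)>0$. The half-plane
$$\{\lambda_2(\mathbf q_0)\lambda_1=\lambda_1(\mathbf q_0)\lambda_2,\ \ \lambda_1+\lambda_2\ge\lambda_1(\mathbf q_0)+\lambda_2(\mathbf q_0)\}$$
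misses all closed edges of $\Delta$ except $[\mathbf v_1,\mathbf v_2]$. Eventually, its translate by $\mathbf q_\varepsilon-\mathbf q_0$ can meet $[\mathbf X,\mathbf Y]$ only if this segment joins $D_1$ to $D_2$. That event has probability $1/8$.

Suppose next that $\mathbf q_0$ is a vertex, say $\mathbf v_1$. Put $\xi:=\lambda_2$, $\eta:=\lambda_3+\lambda_4$ and
$$F:=\{\xi=\xi(\mathbf q_\varepsilon),\ \eta\le\eta(\mathbf q_\varepsilon)\}.$$
We have $\xi+\eta\le o(1)$ on $F$, and $\xi+\eta=1+O(\varepsilon)$ on $D_2\cup D_3\cup D_4$. Eventually, then, a segment meeting $F$ has an endpoint in $D_1$. Let $p$ be the proportion of $D_1$ on which $\xi<\xi(\mathbf q_\varepsilon)$. Segments within $D_1$ contribute at most $2p(1-p)/16$ to the probability of meeting $F$, and segments joining $D_1$ to $D_2$ contribute at most $2p/16$. The sum of these two terms is $p(2-p)/8\le1/8$.

It remains to consider $\mathbf x\in D_1$ and $\mathbf y\in D_3\cup D_4$ such that $(1-s)\mathbf x+s\mathbf y\in F$ for some $s\in[0,1]$. The condition on $\eta$ gives $s=o(1)$, uniformly. Hence $|\xi(\mathbf x)-\xi(\mathbf q_\varepsilon)|=s|\xi(\mathbf y)-\xi(\mathbf x)|=o(\varepsilon)$. This confines $\mathbf x$ to a slab of probability $o(1)$, and (A.11) follows.

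Finally, fix $\varepsilon$ such that $\sup_{\mathbf q}LD(\mathbf q,\mathrm P_\varepsilon)\le1/8+\delta$, and draw an i.i.d. sequence from $\mathrm P_\varepsilon$. Almost surely, it is in general position and its empirical distributions converge weakly to $\mathrm P_\varepsilon$. All points of positive depth lie in a fixed compact set, so (2.1) and (A.10) yield $\limsup_n\max_{\mathbf q}LD^{(n)}(\mathbf q)/n^2\le1/16+\delta/2$. $\square$

## REFERENCES

[1] BÁRÁNY, I. (1982). A generalization of Carathéodory's theorem. *Discrete Math.* **40** 141–152.

[2] BASIT, A., MUSTAFA, N. H., RAY, S. and RAZA, S. (2010). Hitting simplices with points in $\mathbb R^3$. *Discrete Comput. Geom.* **44** 637–644.

[3] BJÖRNER, A. (1995). Topological methods. In *Handbook of Combinatorics* **2** 1819–1872. Elsevier, Amsterdam.

[4] BOROS, E. and FÜREDI, Z. (1984). The number of triangles covering the center of an $n$-set. *Geom. Dedicata* **17** 69–77.

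[5] BUKH, B., MATOUŠEK, J. and NIVASCH, G. (2010). Stabbing simplices by points and flats. *Discrete Comput. Geom.* **43** 321–338.

[6] DE LOERA, J. A., GOAOC, X., MEUNIER, F. and MUSTAFA, N. H. (2019). The discrete yet ubiquitous theorems of Carathéodory, Helly, Sperner, Tucker, and Tverberg. *Bull. Amer. Math. Soc.* **56** 415–511. Numbering as in arXiv:1706.05975.

[7] FOX, J., GROMOV, M., LAFFORGUE, V., NAOR, A. and PACH, J. (2012). Overlap properties of geometric expanders. *J. Reine Angew. Math.* **671** 49–83.

[8] GROMOV, M. (2010). Singularities, expanders and topology of maps. Part 2: From combinatorics to topology via algebraic isoperimetry. *Geom. Funct. Anal.* **20** 416–526.

[9] KARASEV, R. (2012). A simpler proof of the Boros–Füredi–Bárány–Pach–Gromov theorem. *Discrete Comput. Geom.* **47** 492–495.

[10] LIU, R. Y. (1990). On a notion of data depth based on random simplices. *Ann. Statist.* **18** 405–414.

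[11] MUSTAFA, N. H., RAY, S. and SHABBIR, M. (2015). $k$-centerpoints conjectures for pointsets in $\mathbb R^d$. *Internat. J. Comput. Geom. Appl.* **25** 163–185.

[12] RADO, R. (1946). A theorem on general measure. *J. London Math. Soc.* **21** 291–300.

[13] TUKEY, J. W. (1975). Mathematics and the picturing of data. In *Proceedings of the International Congress of Mathematicians (Vancouver, 1974)* **2** 523–531. Canad. Math. Congress, Montreal.
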